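\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pts}{\mathcal{V}}
\newcommand{\conc}{\circ}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\pparagraph}[1]{\vspace{0.1in}\noindent{\bf\boldmath #1.}}
\newenvironment{proofsketch}{\begin{proof}[Proof sketch]}{\end{proof}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\title{Reordering Buffers on the Line:\\One Extra Sweep Goes a Long Way}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the offline complexity of the reordering buffer problem on the line. In this model of disk scheduling, a server must visit a sequence of $N$ requests. It may reorder them using a \defn{buffer} that holds $k$ requests, and the objective is to travel as little as possible.

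The problem has been studied since 2006. The known guarantees were a logarithmic factor in polynomial time, and a constant factor with either quasi-polynomial time or a larger buffer. To our knowledge, it was also open whether the problem is NP-hard.

\begin{itemize}
\item We give a polynomial-time approximation scheme. It finds a $(1+\epsilon)$-approximation in time $N^{O(1/\epsilon^2)}$, for every $k$ and any spacing of the points, and it uses no extra buffer space.

\item We prove that the problem is strongly NP-hard, even on evenly spaced points. Thus there is no exact polynomial-time algorithm, and no fully polynomial scheme, unless $\mathrm{P}=\mathrm{NP}$.

\item We extend the scheme to requests with deadlines or delay penalties. In particular, it applies to the time-window traveling salesman problem on a line with unbounded speed.
\end{itemize}
\end{abstract}

\section{Introduction}
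\label{sec:intro}

A disk arm that serves requests in the order they arrive may cross the same tracks over and over. Storage systems therefore hold a limited number of requests in a queue and serve them in a more convenient order.

The \defn{reordering buffer problem}, also called the sorting buffer problem, captures this situation. It was introduced by R\"acke, Sohler, and Westermann~\cite{RSW02}. Requests are points of a metric space, and a server repeats the following until none is left:
\begin{enumerate}[noitemsep]
\item Read requests from the input until the buffer holds $k$ of them or the input ends.
\item Choose a request in the buffer, travel to it, and remove it.
\end{enumerate}
The cost is the total distance traveled. We study the \defn{offline} problem, in which the whole input is known and the task is to compute good choices.

For the uniform metric, the offline problem is NP-hard~\cite{AKM12,CMSS12} and has constant-factor approximations~\cite{AR13,IM14}. Much less has been known for the line, which is the metric of the disk application.

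\pparagraph{Reordering on the Line}
Khandekar and Pandit~\cite{KP10} began the study of this case. For $n$ evenly spaced points, they gave an $O(\log^2 n)$-competitive randomized online algorithm. They also gave an offline constant-factor approximation, based on a dynamic program that takes quasi-polynomial time. Gamzu and Segev~\cite{GS09} improved the online ratio to $O(\log n)$; see also Englert~\cite{Englert18}. We know of no better published guarantee in polynomial time, even offline. Avigdor-Elgrabli and Rabani~\cite{AR13} list the line among the cases for which a polynomial-time constant-factor approximation is missing.

Extra buffer space helps. Barman, Chawla, and Umboh~\cite{BCU12} showed that on any tree, a buffer of size $4k+1$ suffices to come within a factor of $9$ of the optimum for size $k$. However, Bienkowski et al.~\cite{BBJ18} showed that shrinking the buffer by a constant fraction can raise the optimal cost on the line by a factor of $\Omega(\min\{k,\log n\})$. So the extra space cannot simply be removed afterwards.

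\pparagraph{Paying for One Extra Run}
Our starting point is the work of Bender, McCauley, McGregor, Singh, and Vu~\cite{BMMSV15} on run generation, where a buffer is used to split a stream into few sorted or reverse-sorted runs. Their approximation scheme rests on two facts. Getting elements out of the buffer earlier never hurts, and a single extra run removes everything that the buffer currently holds. They buy one extra run after every $1/\epsilon$ runs. This erases the effect of the earlier choices on the buffer, so each group of $1/\epsilon$ runs can be optimized by exhaustive search.

On the line, the analogue of the extra run is a \defn{flush}: the server sweeps an interval and returns to where it was. A flush never makes a solution infeasible, and it leaves no request waiting in the interval. The difficulty is its price. Runs all cost the same, whereas a flush costs twice the length of its interval. A good solution may turn around any number of times, at many different scales, before it has traveled far enough to pay for a flush of the whole line. Spending an $\epsilon$ fraction of its cost at every scale would be too expensive.

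\pparagraph{Our Contributions}
We show how to choose flushes at all scales at once, for an $\epsilon$ fraction of the cost in total. We also show that an exact algorithm is unlikely to exist. Figure~\ref{fig:results} compares the results with earlier work.

\begin{enumerate}[leftmargin=*]
\item \emph{A PTAS on the line.} For every $\epsilon\in(0,1]$, we compute a solution of cost at most $(1+\epsilon)\OPT$ in time $N^{O(1/\epsilon^2)}$, where $N$ is the number of requests (Theorem~\ref{thm:ptas}). The buffer size is part of the input and is respected exactly. The flushes appear only in the analysis. They show that some near-optimal solution can be assembled from sets of requests with short descriptions, and a dynamic program tries all such sets.

\item \emph{Strong NP-hardness.} We reduce from \textsc{Vertex Cover} (Theorem~\ref{thm:hard}). The server is forced to sweep back and forth, and the positions of the requests that it leaves behind carry a set of vertices from one sweep to the next.

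\item \emph{Deadlines and delays.} A flush never postpones a request. As a result, the scheme also handles arbitrary nondecreasing penalties for late service (Theorem~\ref{thm:delay}).
\end{enumerate}

\begin{figure}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Buffer size & Running time & Approximation ratio & Source\\
\hline
$k$ & polynomial & $O(\log n)$ & \cite{GS09}\\
\hline
$k$ & quasi-polynomial & $O(1)$ & \cite{KP10}\\
\hline
$4k+1$ & polynomial & $9$ & \cite{BCU12}\\
\hline
$k$ & $N^{O(1/\epsilon^2)}$ & $1+\epsilon$ & Theorem~\ref{thm:ptas}\\
\hline
$k$ & strongly NP-hard & $1$ & Theorem~\ref{thm:hard}\\
\hline
\end{tabular}
\caption{Offline reordering on the line, measured against the optimum with buffer size $k$. The first two rows are for $n$ evenly spaced points.}
\label{fig:results}
\end{figure}

\pparagraph{Paper Outline}
Section~\ref{sec:problem} defines the problem. Section~\ref{sec:structure} establishes the basic properties of flushes and states the dynamic program. The approximation scheme is in Section~\ref{sec:ptas}, the hardness result in Section~\ref{sec:hard}, and the extension to deadlines and delays in Section~\ref{sec:delay}. Section~\ref{sec:related} covers further related work and the sources of our techniques, and Section~\ref{sec:conclusion} lists open problems. Four routine proofs are given in Appendix~\ref{sec:omitted}.

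\section{Reordering on the Line}
\label{sec:problem}

We describe solutions in two equivalent ways. The algorithm works with orders, and the analysis works with schedules.

\subsection{Problem Definition}

An instance consists of a buffer size $k\ge1$, a start position $s$, and the positions $x_1,\dots,x_N$ of $N\geq 2$ requests. All positions are rational numbers, and they may repeat. We identify each request with its index in $[N]=\{1,\dots,N\}$. Running times count arithmetic operations.

An \defn{order} is a permutation $\pi$ of $[N]$, where $\pi(i)$ is the $i$th request served. We say that $\pi(i)$ occupies \defn{slot} $i$. When $i-1$ requests have been served, the buffer holds the unserved requests of index at most $i+k-1$. Hence $\pi$ is \defn{feasible} if $\pi(i)\le i+k-1$ for all $i$. Its \defn{cost} is
\[
|s-x_{\pi(1)}|+\sum_{i=1}^{N-1}|x_{\pi(i)}-x_{\pi(i+1)}|,
\]
and $\OPT$ is the least cost of a feasible order.

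Fix a finite set $\pts$ of \defn{points} that contains $s$ and every $x_j$. An \defn{edge} $e$ joins two consecutive points, and $|e|$ is the distance between them. A \defn{schedule} starts with the server at $s$ and performs a finite sequence of \defn{actions}. An action is either a \defn{read} of the next request or a \defn{step} of the server along one edge. A request is \defn{pending} if it has been read but not served. After every action, all pending requests at the server's point are served, in order of index.

A schedule is \defn{feasible} if at most $k-1$ requests are pending before each read and all $N$ requests are served by the end. Its \defn{length} is the total length of its steps. The sequence in which it serves the requests is \emph{its order}.

\begin{lemma}\label{lem:equiv}
The order of a feasible schedule is feasible, and its cost is at most the length of the schedule. Conversely, for every feasible order there is a feasible schedule whose length equals the cost of the order.
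\end{lemma}

\subsection{Notation}

A \defn{moment} of a schedule is its beginning, or the instant at which an action and the resulting services are complete. A \defn{period} is the part of a schedule between two moments.

A \defn{range} $J$ is a nonempty set of consecutive points, and $|J|=\max J-\min J$ is its length. An edge is \defn{inner} to $J$ if both of its endpoints are in $J$. It is a \defn{boundary edge} of $J$ if exactly one is. The range of a walk is the set of points that it visits. We call $J$ \defn{clean} at a moment if no pending request is located in $J$.

A \defn{rectangle} is a set of requests of the form $\{j: x_j\in J,\ h<j\le h'\}$, where $J$ is a range and $h,h'$ are integers. There are at most $(N+1)^4$ distinct rectangles.

We write $x^r$ for $r$ consecutive requests at the point $x$, and $\conc$ for concatenation.

\section{Structural Properties}
\label{sec:structure}

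This section explains what a flush accomplishes, and which orders can be optimized by dynamic programming.

\subsection{Detours and Flushes}

A \defn{detour} is a sequence of steps that ends where it starts. It can be inserted at any moment when the server is at its starting point. The next lemma is the counterpart of the covering lemmas in~\cite{BMMSV15}.

\begin{lemma}\label{lem:detour}
Insert a detour into a feasible schedule. At every moment of the original schedule, the new set of pending requests is a subset of the old one. In particular, the schedule stays feasible, clean ranges stay clean, and no request is served later relative to the reads.
\end{lemma}

\begin{proof}
Request $j$ is pending exactly when it has been read and the server has not been at $x_j$ since. The detour adds visits to points. It changes neither the reads nor the server's position at the original moments.
\end{proof}

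A \defn{flush} of a range $J$ is a detour that traverses every inner edge of $J$ exactly twice, and no other edge. One can start from any point of $J$. Its length is $2|J|$, and $J$ is clean when it ends. Clean ranges are useful because they make the set of served requests easy to describe.

\begin{lemma}\label{lem:rect}
In any feasible schedule, the following sets are rectangles:
\begin{enumerate}[label=(\alph*),noitemsep]
\item the requests located in $J$ and served during a given period, if $J$ is clean at the beginning and at the end of that period;
\item the requests located at a single point that occupy slots in a given interval.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), a request located in $J$ is served during the period if and only if it is read during the period. For (b), requests at the same point are served in order of index.
\end{proof}

\subsection{Analysis Toolbox}

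Fix an order $\pi$ and an integer $w\ge1$. A nonempty set $X$ of requests is \defn{$w$-simple} if
\begin{enumerate}[noitemsep]
\item $X$ is the symmetric difference of at most $w$ rectangles, and
\item the slots that $X$ occupies in $\pi$ form at most $w$ intervals.
\end{enumerate}
The set $X$ is \defn{$w$-decomposable} if it is $w$-simple and is either a single request or the disjoint union of two $w$-decomposable sets. Every single request is $w$-decomposable. We call $\pi$ itself $w$-decomposable if $[N]$ is.

\begin{example}
The order $\pi(i)=i$ is feasible and $1$-decomposable. Each prefix $\{1,\dots,h\}$ is a rectangle, occupies one interval of slots, and is obtained from the previous prefix by adding one request.
\end{example}

\begin{theorem}\label{thm:dp}
Given an instance and $w\ge1$, one can find in time $N^{O(w)}$ a feasible order whose cost is at most that of every feasible $w$-decomposable order.
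\end{theorem}

\begin{proofsketch}
Feasibility is a separate condition on each pair of a request and a slot. So a partial solution interacts with the rest only through the requests it uses, the slots it uses, and the requests at the ends of its slot intervals. For $w$-simple sets, these data can take only $N^{O(w)}$ values. We store the cheapest partial solution found for each value and combine them in pairs. Appendix~\ref{sec:omitted} has the full proof.
\end{proofsketch}

\section{An Approximation Scheme}
\label{sec:ptas}

By Theorem~\ref{thm:dp}, it is enough to show that some near-optimal order is decomposable. We prove the following.

\begin{theorem}\label{thm:structure}
For every $\epsilon\in(0,1]$ there is a $w=O(1/\epsilon^2)$ with this property. Into any feasible schedule of length $L$, one can insert flushes of total length at most $\epsilon L$ so that the order of the resulting schedule is $w$-decomposable.
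\end{theorem}

The flushes are inserted in two stages. The first stage isolates the periods in which the server travels far within a short range. The second stage cuts up what remains, in both space and time.

\subsection{Dense Periods Pay for Their Own Flushes}

A \defn{block} is a period $B$ together with a range $J_B$, such that the server stays in $J_B$ throughout $B$, and $J_B$ is clean at the beginning and at the end of $B$. Let $R_B$ be the set of requests served during $B$. By Lemma~\ref{lem:rect}, $R_B$ is a rectangle.

A \defn{block tree} is a family of blocks in which any two are nested or share no action. Its root is the whole schedule, with range $\pts$. We require every other block to end at the point where it begins, and we call this point its \defn{base}. The \defn{skeleton} of a block $B$ consists of the steps of $B$ that lie in no child of $B$. Since each child returns to its base, the skeleton is a walk. Every step of the schedule belongs to exactly one skeleton.

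A block tree is \defn{$D$-sparse} if it has two further properties:
\begin{enumerate}[label=(S\arabic*),noitemsep]
\item Every contiguous subwalk of a skeleton has length at most $D|K|$, where $K$ is the range of the subwalk.
\item Every block $B$ other than the root is immediately preceded by a flush of $J_B$ that belongs to the skeleton of its parent.
\end{enumerate}
By (S2), the range of a child is contained in the range of its parent.

\begin{lemma}\label{lem:blocks}
Let $C\ge4$. Into any feasible schedule of length $L$, one can insert flushes of total length at most $4L/(C-3)$ so that the result has a $(C+8)$-sparse block tree.
\end{lemma}

\begin{proof}
We create the blocks from the bottom up, while keeping the schedule divided into consecutive periods called \emph{atoms}. Every block created so far lies within one atom. The \emph{trace} of an atom is the walk formed by its steps that lie in no such block. We maintain the invariant that a trace visits every point that its atom visits, and traverses no edge more than three times. Initially there are no blocks, and each action is an atom.

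A \emph{group} is a sequence of consecutive atoms. Its \emph{weight} is the total length of their traces. A group with range $J$ is \emph{dense} if its weight exceeds $C|J|$. By the invariant, a dense group has at least two atoms.

While a dense group exists, take one with the fewest atoms. Call it $G$, let $J$ be its range, and let $x$ and $y$ be the points where it begins and ends. Insert a flush $F$ of $J$ just before $G$. Just after $G$, insert a flush $F'\conc F''$ of $J$, where $F'$ leads from $y$ to $x$ through both ends of $J$, and $F''$ leads straight from $x$ to $y$. For $x\le y$, the walk $F'$ goes from $y$ to $\max J$, then to $\min J$, and then to $x$. The case $x>y$ is symmetric.

Both $F$ and $F'$ visit all of $J$ and contain no reads. Hence $G\conc F'$ is a block with range $J$ and base $x$, and we add it to the family. By Lemma~\ref{lem:detour}, the earlier blocks remain blocks. We make $F\conc G\conc F'\conc F''$ a single atom. Its trace is $F\conc F''$, so the invariant holds. The number of atoms has decreased, so the process ends. We then add the root.

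\emph{Cost.} One iteration inserts length $4|J|$. It replaces traces of total length more than $C|J|$ by a trace of length at most $3|J|$. The total length of all traces starts at $L$ and is never negative. So the lengths $|J|$ of all iterations sum to at most $L/(C-3)$.

\emph{Sparsity.} The skeleton of $G\conc F'$ consists of the traces of the atoms of $G$, followed by $F'$. The skeleton of the root consists of the traces of the final atoms. Each flush $F$ lies in the trace of the atom created with it, which gives (S2).

For (S1), take a subwalk with range $K$ of the skeleton of $G\conc F'$. The first and last atoms of $G$ in which it has steps contribute at most $3|K|$ each. The atoms strictly between them, if any, form a group that is smaller than $G$ and hence not dense. Its range lies in $K$, so it contributes at most $C|K|$. The walk $F'$ contributes at most $2|K|$. The total is at most $(C+8)|K|$. The same argument applies to the root, since no dense group remains at the end.
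\end{proof}

\subsection{Cutting a Sparse Skeleton}
\label{sec:walls}

Fix a feasible schedule with a $D$-sparse block tree, where $D$ is an integer. Fix also an integer $\mu\ge1$, and set
\[
W=12D\mu .
\]
We treat each block $B$ separately. Let its skeleton be $v_0,v_1,\dots,v_T$. Cutting $B$ just before each step of the skeleton divides it into periods $0,1,\dots,T$, which we call \defn{visits}. Visit $\tau$ consists of the step into $v_\tau$ (if $\tau\ge1$), followed by reads and by entire children of $B$ with base $v_\tau$.

A \defn{cell} is a pair $(J,I)$, where $J\subseteq J_B$ is a range and $I$ is an interval of visits. We also regard $I$ as a period. For an edge $e$, let $c(e,I)$ be the number of indices $\tau$ such that $\tau-1,\tau\in I$ and the step from $v_{\tau-1}$ to $v_\tau$ traverses $e$.

If some inner edge of $J$ is rarely traversed, we will cut the cell at that edge. Otherwise, sparsity forces the server to enter $J$ many times. This gives a good time at which to cut.

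\begin{lemma}\label{lem:wall}
Let $(J,I)$ be a cell with $|J|>0$ such that $c(e,I)>W$ for every inner edge $e$ of $J$. Then $I$ can be split into a nonempty initial interval $I^-$ and a nonempty final interval $I^+$ such that
\begin{enumerate}[label=(\alph*),noitemsep]
\item the last visit $\tau$ of $I^-$ has $v_\tau\in J$, and
\item the inner edges $e$ of $J$ with $c(e,I^-)\ge\mu$ and $c(e,I^+)\ge\mu$ have total length at least $|J|/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=\min J$, $b=\max J$, and $\ell=b-a$. A \emph{piece} is a maximal interval of visits $\tau\in I$ with $v_\tau\in J$. Each piece is a subwalk of the skeleton, so by (S1) its length is at most $D\ell$. Every piece except possibly the first begins at $a$ or at $b$.

View steps as continuous motion, and consider the real interval $[a+\ell/3,\,b-\ell/3]$. Every inner edge is traversed more than $W$ times within the pieces. So the pieces travel a total distance of more than $W\ell/3=4\mu D\ell$ inside this interval, and at least $4\mu+1$ pieces reach it. At least $2\mu$ of these begin at the same end of $J$. By symmetry, say that they begin at $a$.

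Each of these $2\mu$ pieces traverses every edge whose left endpoint lies in $[a,a+\ell/3)$. Those edges have total length at least $\ell/3$. Let $I^-$ end with the last visit of the $\mu$th of these pieces. Then each of $I^-$ and $I^+$ contains at least $\mu$ of them.
\end{proof}

\pparagraph{The Cutting Procedure}
Start with the cell $(J_B,\{0,\dots,T\})$. As long as there is an uncut cell $(J,I)$ with $|J|>0$, cut it as follows.
\begin{enumerate}[leftmargin=*]
\item \emph{Space cut.} If some inner edge $e$ of $J$ has $c(e,I)\le W$, let $J^-$ and $J^+$ be the parts of $J$ on the two sides of $e$. The new cells are $(J^-,I)$ and $(J^+,I)$.
\item \emph{Time cut.} Otherwise, take $I^-$, $I^+$, and $\tau$ from Lemma~\ref{lem:wall}. Append a flush of $J$ to visit $\tau$, and call this flush a \defn{wall} of $B$. The new cells are $(J,I^-)$ and $(J,I^+)$.
\end{enumerate}
A wall counts as part of its visit. It does not count as part of the skeleton, so it does not change the numbers $c(e,I)$. Each cut shrinks $J$ or $I$, so the procedure ends. From now on, ``cell of $B$'' means a cell produced by this procedure. These cells form a binary tree, and in each leaf the range is a single point.

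\begin{lemma}\label{lem:wallcost}
The total length of the walls of $B$ is at most $6/\mu$ times the length of its skeleton.
\end{lemma}

\begin{proof}
Let $f(c)=\max\{0,c-\mu\}$, and consider the potential
\[
\Phi=\sum_{\text{uncut cells }(J,I)}\ \ \sum_{e\text{ inner to }J}|e|\,f\bigl(c(e,I)\bigr).
\]
It is nonnegative, and initially it is at most the length of the skeleton. A space cut does not increase it.

In a time cut, $c(e,I)\ge c(e,I^-)+c(e,I^+)$. Hence $f(c(e,I))-f(c(e,I^-))-f(c(e,I^+))$ is nonnegative. It is at least $\mu$ if both $c(e,I^-)$ and $c(e,I^+)$ are at least $\mu$. By Lemma~\ref{lem:wall}, the cut lowers $\Phi$ by at least $\mu|J|/3$. Its wall has length $2|J|$.
\end{proof}

We run the procedure on every block, and call the result the \defn{final schedule}. A wall of $B$ lies outside the children of $B$. It stays in $J_B$, and therefore in the range of every ancestor of $B$. Together with Lemma~\ref{lem:detour}, this shows that all blocks remain blocks.

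\begin{lemma}\label{lem:cells}
In the final schedule, every cell $(J,I)$ of a block $B$ has the following properties.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Each boundary edge $e$ of $J$ has $c(e,I)\le W$.
\item The range $J$ is clean at the beginning and at the end of $I$.
\item During $I$, at most one wall of $B$ traverses a boundary edge of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Properties (a) and (b) hold for the initial cell because $B$ is a block. Both cuts preserve them. A space cut creates only one new boundary edge, and it has $c(e,I)\le W$. A time cut leaves $J$ clean between $I^-$ and $I^+$.

For (c), regard a cell as a set of pairs (point, visit). Two cells intersect only if they are equal or one is an ancestor of the other. Suppose that the time cut of $(J',I')$ appends a wall to a visit $\tau\in I$, and that this wall traverses a boundary edge of $J$. Then $J'$ contains a point of $J$ and a point outside $J$. So $(J',I')$ intersects $(J,I)$ and must be a proper ancestor of it. The cut separates $\tau$ from $\tau+1$, so $\tau$ is the last visit of $I$.

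Finally, a visit $\tau$ receives at most one wall. Indeed, two cells that both appended a wall to it would both contain $(v_\tau,\tau)$ and $(v_\tau,\tau+1)$. One would be a proper ancestor of the other, yet the cut of the ancestor separates these two pairs.
\end{proof}

\subsection{From Cells to Simple Sets}

In this subsection, service times and slots refer to the final schedule. Set
\[
w=4W+5 .
\]
Fix a block $B$. We assign a \defn{home} to each request of $R_B$. If the request is served during a child of $B$, its home is the base of that child. Otherwise, its home is its own position. For a cell $(J,I)$ of $B$, let $X(J,I)$ be the set of requests that are served during $I$ and have their home in $J$.

The initial cell has $X(J,I)=R_B$, and each cut partitions the set $X(J,I)$ of the cell that it cuts. Using homes in place of positions ensures that a cut never divides the requests of a child.

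\begin{lemma}\label{lem:simple}
Let $(J,I)$ be a cell of $B$. Then $X(J,I)$ is empty or $w$-simple. If $J$ is a single point, the same holds for $X(J,I)\cap Z$, whenever $Z$ is a prefix of the sequence of requests served during $I$ that does not split the set $R_{B'}$ of any child $B'$.
\end{lemma}

\begin{proof}
We prove both claims together. For the first, let $Z$ consist of all requests served during $I$. In either case, let $X=X(J,I)\cap Z$.

\emph{Slots.} The requests of $Z$ occupy consecutive slots. The home of a request is the server's position when it is served, if we regard the server as resting at the base during each child. So if two consecutive requests of $Z$ have one home inside $J$ and one outside, then the skeleton or a wall of $B$ traverses a boundary edge of $J$ between their services.

The step that opens the first visit of $I$ precedes all services in $I$. By Lemma~\ref{lem:cells}, the other steps of the skeleton in $I$ make at most $2W$ such traversals, and the walls make at most $4$. Hence $X$ occupies at most $W+3\le w$ intervals of slots.

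\emph{Rectangles.} Let $Y$ be the set of requests of $Z$ that are \emph{located} in $J$. It is a rectangle. For the first claim, this follows from Lemma~\ref{lem:cells}(b) and Lemma~\ref{lem:rect}(a). For the second, it follows from Lemma~\ref{lem:rect}(b).

Say that a child $B'$ in $I$ \emph{straddles} a boundary edge of $J$ if that edge is inner to $J_{B'}$. The range of any other child in $I$ lies inside $J$ or is disjoint from $J$, and it contains both the positions and the home of the child's requests. So $X$ and $Y$ can differ only on the requests of straddling children.

By (S2), the skeleton traverses a boundary edge $e$ between any two children that straddle $e$. These traversals are counted by $c(e,I)\le W$. So there are at most $2(W+1)$ straddling children in all.

Consider a straddling child $B'$ with $R_{B'}\subseteq Z$. The requests of the rectangle $R_{B'}$ that are located in $J$ form a rectangle $R'$. If the base of $B'$ is outside $J$, then within $R_{B'}$ the sets $X$ and $Y$ differ exactly on $R'$. If the base is in $J$, they differ exactly on the symmetric difference of $R_{B'}$ and $R'$. The sets $R_{B'}$ of different children are disjoint. Thus $X$ is the symmetric difference of at most $1+4(W+1)=w$ rectangles.
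\end{proof}

\begin{lemma}\label{lem:decomp}
For every block $B$, the set $R_B$ is empty or $w$-decomposable.
\end{lemma}

\begin{proof}
We use induction on the block tree, so assume that the claim holds for the children of $B$. We show that $X(J,I)$ is empty or $w$-decomposable for every cell of $B$, starting from the leaves.

In a leaf, $J$ is a single point $x$. The set $X(J,I)$ is a disjoint union of \emph{items}. An item is either a single request served at $x$ outside the children, or the nonempty set $R_{B'}$ of a child with base $x$. Every item is $w$-decomposable and occupies consecutive slots. List the items in the order in which they are served. By the second claim of Lemma~\ref{lem:simple}, the union of the first $q$ items is $w$-simple for each $q\ge1$. By induction on $q$, it is $w$-decomposable.

For any other cell, $X(J,I)$ is the disjoint union of the sets of the two cells below it. If one of these sets is empty, there is nothing to prove. Otherwise both are $w$-decomposable, and their union is $w$-simple by Lemma~\ref{lem:simple}.
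\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $C=3+\lceil12/\epsilon\rceil$, $D=C+8$, and $\mu=\lceil18/\epsilon\rceil$. Then $w=48D\mu+5=O(1/\epsilon^2)$. Lemma~\ref{lem:blocks} yields a schedule of length at most $(1+\epsilon/3)L$ with a $D$-sparse block tree. The skeletons partition its steps. So by Lemma~\ref{lem:wallcost}, the final schedule has length at most $(1+\epsilon/3)^2L\le(1+\epsilon)L$. It is feasible by Lemma~\ref{lem:detour}. Lemma~\ref{lem:decomp}, applied to the root, shows that its order is $w$-decomposable.
\end{proof}

\begin{theorem}\label{thm:ptas}
For every $\epsilon\in(0,1]$, a deterministic algorithm finds a feasible order of cost at most $(1+\epsilon)\OPT$ in time $N^{O(1/\epsilon^2)}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:equiv}, some feasible schedule has length $\OPT$. Theorem~\ref{thm:structure} and Lemma~\ref{lem:equiv} then give a feasible $w$-decomposable order of cost at most $(1+\epsilon)\OPT$, where $w=O(1/\epsilon^2)$. Run the algorithm of Theorem~\ref{thm:dp} with this $w$.
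\end{proof}

\section{Hardness of Reordering on the Line}
\label{sec:hard}

We now show that the error in Theorem~\ref{thm:ptas} cannot be removed, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
Deciding whether $\OPT\le\Lambda$ for a given $\Lambda$ is NP-complete, even when all positions are integers between $1$ and $N$. Consequently, the problem has no fully polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

We reduce from \textsc{Vertex Cover}, which is NP-complete~\cite{Karp72}. The input is a graph with vertices $1,\dots,\nu$ and edges $e_1,\dots,e_m$, together with a bound $\kappa\le\nu$. We may assume $\nu\ge2$. The question is whether some set of at most $\kappa$ vertices contains an endpoint of every edge.

Each vertex receives four points of the line. The server sweeps the line $m+1$ times. In each sweep, it chooses between two equally long routes at every vertex, and one of the routes \emph{marks} the vertex. The buffer limit will allow a vertex to be marked only if it was marked in the previous sweep. The first sweep checks that few vertices are marked, and each later sweep checks one edge of the graph.

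\subsection{The Construction}

Let $\pts=\{1,\dots,4\nu\}$ and $s=1$. The \defn{site} of vertex $i$ is $\{4i-3,\dots,4i\}$. Set
\[
\theta=\nu^2-1,\qquad a=(\nu+1)^2+1,\qquad k=2a .
\]
Note that $k-1-\theta\ge a$.

\pparagraph{Gadgets}
Let $u,p,v$ be three consecutive points, in increasing or decreasing order, and let $\alpha,\beta\in\{\nu,\nu+1\}$. The \defn{gadget} with these parameters is the request sequence
\[
\underbrace{p^k}_{A_1}\conc
\underbrace{u^a}_{U_1}\conc
\underbrace{v^a}_{V_1}\conc
\underbrace{u^a}_{U_2}\conc
\underbrace{v^{k-1-\theta}}_{V_2}\conc
\underbrace{u^\alpha}_{T_u}\conc
\underbrace{p^k}_{A_2}\conc
\underbrace{v^a}_{V_3}\conc
\underbrace{p^\beta}_{T_p}\conc
\underbrace{v^k}_{A_3}.
\]
We call $A_1,A_2,A_3$ \defn{anchors}, and we call $T_u,T_p$ \defn{tokens}.

\pparagraph{Tests}
For adjacent points $z,z'$ and an integer $\lambda\le\nu^2+\nu$, the \defn{test} with these parameters is
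\[
z^k\conc (z')^{k-1-\lambda}\conc z^k .
\]
Its first and last parts are also anchors. Its middle part is the \defn{filler}.

\pparagraph{Sweeps}
The input consists of sweeps $t=0,1,\dots,m$. Each has one gadget per vertex, followed by one test.
\begin{itemize}[noitemsep]
\item If $t$ is even, the gadgets come in the order $i=1,\dots,\nu$ and use $(u,p,v)=(4i-3,4i-2,4i-1)$. The test uses $(z,z')=(4\nu,4\nu-1)$.
\item If $t$ is odd, the gadgets come in the order $i=\nu,\dots,1$ and use $(u,p,v)=(4i,4i-1,4i-2)$. The test uses $(z,z')=(1,2)$.
\end{itemize}
In sweep $0$, every gadget has $\alpha=\nu$ and $\beta=\nu+1$, and the test has $\lambda=\nu^2+\kappa$. In sweep $t\ge1$, every gadget has $\beta=\nu$, and the test has $\lambda=\nu^2+1$. Here the gadget of vertex $i$ has $\alpha=\nu+1$ if $i$ is an endpoint of $e_t$, and $\alpha=\nu$ otherwise.

The input ends with one more anchor of $k$ requests, at the end of the line opposite to the last test. Let $\Lambda$ be the length of the walk that starts at $s$ and goes straight from each anchor to the next, plus $4$ for every gadget. The instance has $4\nu\le N=O(\nu^3(m+1))$ requests and is computable in polynomial time.

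The following fact is immediate from the coordinates.

\begin{observation}\label{obs:geometry}
Consider the gadgets of one vertex in two consecutive sweeps. The point $p$ of the earlier gadget is the point $v$ of the later one. The point $u$ of the earlier gadget is not used by the later one, and it lies between the later gadget's anchor $A_3$ and the next anchor (possibly at that anchor).
\end{observation}

\subsection{A Gadget Has Two Routes}

\defn{Round} $j$ of a schedule consists of the moments at which exactly $j$ requests have been read. In a feasible schedule, at most $k-1$ requests are pending at the last moment of each round. This gives the following.

\begin{observation}\label{obs:force}
If at least $k$ of the requests $j,\dots,j'$ are located at $x$, then a feasible schedule has the server at $x$ at some moment of rounds $j,\dots,j'$.
\end{observation}

Consider a feasible schedule. For each anchor, fix a moment in its rounds at which the server is at the anchor's point, and call it the \defn{checkpoint} of the anchor. Checkpoints occur in the same order as their anchors.

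In a gadget, $U_1$ and $U_2$ together have $k$ requests, and $V_1$ and $V_2$ together have at least $k$. So the server visits both $u$ and $v$ between the checkpoints of $A_1$ and $A_2$. This takes length at least $4$. Length exactly $4$ is possible only along
\[
\text{the \defn{plain route} } p,u,p,v,p \qquad\text{or}\qquad \text{the \defn{marked route} } p,v,p,u,p .
\]
It follows that every feasible schedule has length at least $\Lambda$. A feasible schedule of length exactly $\Lambda$ takes one of these routes in every gadget, and moves straight between all other consecutive checkpoints. We call such a schedule \defn{tight}.

\begin{lemma}\label{lem:sound}
Consider a gadget in a tight schedule. Let $P$ be the number of requests pending outside $\{u,p,v\}$ at the checkpoint of $A_1$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If the route is plain, then all of $T_u$ is pending at the checkpoint of $A_3$.
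\item If the route is marked, then all of $T_p$ is pending at the checkpoint of $A_3$, and $P\le\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Observation~\ref{obs:force}, the server is at $u$ at some moment $t_u$ in the rounds from $U_1$ to $U_2$. Likewise, it is at $v$ at some moment $t_v$ in the rounds from $V_1$ to $V_2$.

(a) Between the checkpoints of $A_1$ and $A_3$, the server follows $p,u,p,v,p,v$. It does not return to $u$ after $t_v$, and $T_u$ is read after $t_v$.

(b) Now the server follows $p,v,p,u,p,v$, and the checkpoint of $A_2$ falls in its last stay at $p$. So it avoids $v$ from $t_u$ until that checkpoint, and this period contains all rounds of $V_2$. At the end of these rounds, all of $V_2$ is pending, and so are the $P$ requests outside the gadget. Hence $P+(k-1-\theta)\le k-1$, that is, $P\le\theta$.

Next, $V_2$ and $V_3$ together have at least $k$ requests. So the server is at $v$ at some moment in the rounds from $V_2$ to $V_3$. This moment comes after $t_u$, so it belongs to the final stay at $v$. That stay lasts at least until the checkpoint of $A_3$, and $T_p$ is read during it.
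\end{proof}

Conversely, both routes can be carried out so that they leave nothing else behind.

\begin{lemma}\label{lem:complete}
Suppose that the server is at $p$ just before a gadget is read. Suppose also that at most $\nu(\nu+1)$ requests are pending, $P$ of them outside $\{u,p,v\}$. Then the server can read the gadget feasibly while taking the plain route and one further step to $v$, so that the requests left pending in $\{u,p,v\}$ are exactly $T_u$. If $P\le\theta$, it can do the same with the marked route and $T_p$.
\end{lemma}

\subsection{Correctness of the Reduction}

\begin{lemma}\label{lem:yes}
If the graph has a vertex cover $M$ with $|M|\le\kappa$, then some feasible schedule has length $\Lambda$.
\end{lemma}

\begin{proof}
In every sweep, apply Lemma~\ref{lem:complete} with the marked route for the vertices of $M$ and the plain route for the others. Before each gadget, each test, and the final anchor, move straight to the point of the next anchor. Stay at $z$ throughout each test. This schedule has length $\Lambda$.

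By Observation~\ref{obs:geometry}, the token that a vertex leaves in one sweep is served in the next. This happens either inside the vertex's gadget or on the way to the next anchor. A filler is served upon arrival at the first gadget of the next sweep, whose point $p$ is $z'$. So when a gadget or test is about to be read, each site holds at most one token, and nothing else is pending. This is at most $\nu(\nu+1)$ requests.

If $i\in M$, then the old token of $i$, if there is one, lies at the point $v$ of its current gadget. Hence $P\le(\nu-1)(\nu+1)=\theta$, and Lemma~\ref{lem:complete} applies.

At the test of sweep $0$, the tokens have total size $\nu^2+|M|\le\lambda$. At the test of sweep $t\ge1$, their total size is $\nu^2$ plus the number of endpoints of $e_t$ outside $M$. This is again at most $\lambda$. In both cases, the tokens and the filler together have at most $k-1$ requests. Finally, the walk to the last anchor crosses the whole line and serves everything that remains.
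\end{proof}

\begin{lemma}\label{lem:no}
If some feasible schedule has length at most $\Lambda$, then the graph has a vertex cover of size at most $\kappa$.
\end{lemma}

\begin{proof}
The schedule is tight. Let $M_t$ be the set of vertices whose gadget in sweep $t$ takes the marked route. By Lemma~\ref{lem:sound}, each gadget leaves a token of at least $\nu$ requests, namely $T_p$ for a marked route and $T_u$ for a plain one.

We claim that this token stays pending until the checkpoint of $A_1$ in the next gadget of the same vertex. In the last sweep, it stays pending until the second checkpoint of the test. To see this, consider vertex $i$ in an even sweep. Its token lies at $4i-3$ or $4i-2$. From the checkpoint of $A_3$ until the stated moment, all anchors and all routes use only points that are at least $4i-1$. By tightness, so does the server. Odd sweeps are symmetric.

Now let $t\ge1$ and $i\notin M_{t-1}$. Consider the checkpoint of $A_1$ in the gadget of $i$ in sweep $t$. Each of the other $\nu-1$ sites holds a token. The old token $T_u$ of vertex $i$ is also pending, and by Observation~\ref{obs:geometry} it lies outside the current gadget. So $P\ge\nu^2>\theta$, and Lemma~\ref{lem:sound} gives $i\notin M_t$. Therefore
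\[
M_0\supseteq M_1\supseteq\dots\supseteq M_m .
\]

The server stays at $z$ between the two checkpoints of a test. At the end of the filler's rounds, the entire filler and the $\nu$ tokens left in the sweep are pending. So these tokens have total size at most $\lambda$. For $t=0$, this says that $|M_0|\le\kappa$. For $t\ge1$, it says that at most one endpoint of $e_t$ is outside $M_t$. So some endpoint of $e_t$ belongs to $M_t\subseteq M_0$, and $M_0$ is the required cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
An order serves as a certificate, so the problem is in NP. Lemmas~\ref{lem:equiv}, \ref{lem:yes}, and~\ref{lem:no} show that it is NP-hard. On the instances of the reduction, all costs are integers and $\OPT<N^2$. A fully polynomial scheme with $\epsilon=1/N^2$ would therefore compute $\OPT$ in polynomial time.
\end{proof}

\section{Requests with Deadlines and Delays}
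\label{sec:delay}

A buffer limit is one way to keep requests from waiting too long. Another is to charge for waiting, as in service with delay~\cite{AGGP17}. Our scheme handles both at once.

Suppose that the requests have release times $r_1\le\dots\le r_N$. Serving request $j$ at time $t\ge r_j$ incurs a \defn{penalty} $\varphi_j(t)\in[0,\infty]$, where $\varphi_j$ is nondecreasing. Movement takes no time. The $h$th read happens at time $r_h$, and we may assume that the steps before the next read happen then too, since postponing them can only raise the penalties. Thus a request $j$ that is served in round $h$ pays $\varphi_j(r_h)$. These values are given as input. The \defn{total cost} of a schedule is its length plus all penalties.

Taking $k=N$ removes the buffer limit. A deadline is modeled by a penalty that jumps from $0$ to $\infty$.

\begin{theorem}\label{thm:delay}
For every $\epsilon\in(0,1]$, one can find in time $N^{O(1/\epsilon^2)}$ a feasible schedule whose total cost is at most $1+\epsilon$ times the minimum.
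\end{theorem}

\begin{proofsketch}
Theorem~\ref{thm:structure} only inserts detours, and these do not raise any penalty. The dynamic program additionally remembers the rounds in which the first and last requests of each slot interval are served. See Appendix~\ref{sec:omitted} for the full proof.
\end{proofsketch}

\section{Additional Related Work}
\label{sec:related}

\pparagraph{Reordering in Other Metrics}
Englert, R\"acke, and Westermann~\cite{ERW10} gave a polylogarithmic competitive ratio for general metrics, which was later improved in~\cite{ER17,KR17}. The hardness proofs for the uniform metric~\cite{AKM12,CMSS12} use many colors that are all equally far apart, so they do not apply to the line. Forcing a visit with a bufferful of identical requests is a standard device, used for example by Chan et al.~\cite{CMSS12}. We take the word ``anchor'' from Bienkowski et al.~\cite{BBJ18}.

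\pparagraph{Geometric Approximation Schemes}
Arora~\cite{Arora98} and Mitchell~\cite{Mitchell99} approximate Euclidean tours by adding short segments until a dynamic program can find the result. Our proof follows this plan in the plane of position and time. In Lemma~\ref{lem:wallcost}, a wall is charged to the edges that are traversed many times on both of its sides. This adapts Mitchell's charging argument for $m$-guillotine subdivisions. In our setting, however, a flush can only pay for a cut in time, and a cut in space has to be cheap already. Lemma~\ref{lem:blocks} is what guarantees that one of the two cuts is always available. Running a dynamic program over all regions of bounded complexity is also a known technique; see Adamaszek and Wiese~\cite{AW13}.

\pparagraph{Time Windows and Delays}
Online service with delay was introduced by Azar et al.~\cite{AGGP17} and studied on the line by Bienkowski, Kraska, and Schmidt~\cite{BKS18}. Gao, Jia, Mitchell, and Zhao~\cite{GJMZ20} consider the offline problem of finding a shortest path that meets all time windows. They give an $O(\log N)$-approximation in general metrics when speed is unbounded, and algorithms on the line that slightly enlarge the windows. For unbounded speed on the line, Theorem~\ref{thm:delay} gives a ratio of $1+\epsilon$ with the windows unchanged. Lu et al.~\cite{LRLT26} solve a different offline problem exactly on lines and trees, in which each batch of requests pays only for its longest wait.

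\section{Conclusion and Open Problems}
\label{sec:conclusion}

Offline reordering on the line is strongly NP-hard, and it can be approximated arbitrarily well in polynomial time. The algorithm comes from carrying the extra run of Bender et al.~\cite{BMMSV15} over to a setting in which emptying the buffer has a different price at each scale.

Several questions remain. Our scheme is far too slow for practical use. Can its running time be reduced to $f(1/\epsilon)\cdot N^{O(1)}$? Which trees admit an approximation scheme for every buffer size? Lemma~\ref{lem:wall} relies on the fact that a range has only two ends. Finally, our reduction depends on the shared capacity of the buffer. Is the problem of Section~\ref{sec:delay} still NP-hard when there are deadlines but no buffer limit?

\begin{thebibliography}{99}
\small

\bibitem{AW13}
A.~Adamaszek and A.~Wiese.
Approximation schemes for maximum weight independent set of rectangles.
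In \emph{Proc.\ FOCS}, 2013.

\bibitem{Arora98}
S.~Arora.
Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems.
\emph{Journal of the ACM}, 45(5):753--782, 1998.

\bibitem{AKM12}
Y.~Asahiro, K.~Kawahara, and E.~Miyano.
NP-hardness of the sorting buffer problem on the uniform metric.
\emph{Discrete Applied Mathematics}, 160, 2012.

\bibitem{AR13}
N.~Avigdor-Elgrabli and Y.~Rabani.
A constant factor approximation algorithm for reordering buffer management.
In \emph{Proc.\ SODA}, 2013. arXiv:1202.4504.

\bibitem{AGGP17}
Y.~Azar, A.~Ganesh, R.~Ge, and D.~Panigrahi.
Online service with delay.
In \emph{Proc.\ STOC}, 2017. arXiv:1708.05611.

\bibitem{BCU12}
S.~Barman, S.~Chawla, and S.~Umboh.
A bicriteria approximation for the reordering buffer problem.
In \emph{Proc.\ ESA}, 2012. arXiv:1204.5823.

\bibitem{BMMSV15}
M.~A. Bender, S.~McCauley, A.~McGregor, S.~Singh, and H.~T. Vu.
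Run generation revisited: What goes up may or may not come down.
In \emph{Proc.\ ISAAC}, 2015. arXiv:1504.06501.

\bibitem{BBJ18}
M.~Bienkowski, M.~B\"ohm, {\L}.~Je\.z, P.~Lasko\'s-Grabowski, J.~Marcinkowski, J.~Sgall, A.~Spyra, and P.~Vesel\'y.
Logarithmic price of buffer downscaling on line metrics.
\emph{Theoretical Computer Science}, 707, 2018. arXiv:1610.04915.

\bibitem{BKS18}
M.~Bienkowski, A.~Kraska, and P.~Schmidt.
Online service with delay on a line.
In \emph{Proc.\ SIROCCO}, 2018.

\bibitem{CMSS12}
H.-L. Chan, N.~Megow, R.~Sitters, and R.~van Stee.
A note on sorting buffers offline.
\emph{Theoretical Computer Science}, 423:11--18, 2012.

\bibitem{Englert18}
M.~Englert.
The reordering buffer problem on the line revisited.
\emph{ACM SIGACT News}, 49(1):67--72, 2018.

\bibitem{ER17}
M.~Englert and H.~R\"acke.
Reordering buffers with logarithmic diameter dependency for trees.
In \emph{Proc.\ SODA}, 2017.

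\bibitem{ERW10}
M.~Englert, H.~R\"acke, and M.~Westermann.
Reordering buffers for general metric spaces.
\emph{Theory of Computing}, 6:27--46, 2010.

\bibitem{GS09}
I.~Gamzu and D.~Segev.
Improved online algorithms for the sorting buffer problem on line metrics.
\emph{ACM Transactions on Algorithms}, 6(1), 2009.

\bibitem{GJMZ20}
J.~Gao, S.~Jia, J.~S.~B. Mitchell, and L.~Zhao.
Approximation algorithms for time-window TSP and prize collecting TSP problems.
In \emph{Algorithmic Foundations of Robotics XII}. Springer, 2020.

\bibitem{IM14}
S.~Im and B.~Moseley.
New approximations for reordering buffer management.
In \emph{Proc.\ SODA}, 2014.

\bibitem{Karp72}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103, 1972.

\bibitem{KP10}
R.~Khandekar and V.~Pandit.
Online and offline algorithms for the sorting buffers problem on the line metric.
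\emph{Journal of Discrete Algorithms}, 8(1), 2010. Preliminary versions in STACS 2006 and ISAAC 2006.

\bibitem{KR17}
M.~Kohler and H.~R\"acke.
Reordering buffer management with a logarithmic guarantee in general metric spaces.
In \emph{Proc.\ ICALP}, 2017.

\bibitem{LRLT26}
T.~Lu, R.~Ren, S.~Liu, and K.~Tang.
Online service with per-batch maximum delays.
arXiv:2608.18577, 2026.

\bibitem{Mitchell99}
J.~S.~B. Mitchell.
Guillotine subdivisions approximate polygonal subdivisions: A simple polynomial-time approximation scheme for geometric TSP, $k$-MST, and related problems.
\emph{SIAM Journal on Computing}, 28(4):1298--1309, 1999.

\bibitem{RSW02}
H.~R\"acke, C.~Sohler, and M.~Westermann.
Online scheduling for sorting buffers.
In \emph{Proc.\ ESA}, 2002.

\end{thebibliography}

\appendix

\section{Appendix: Omitted Proofs}
\label{sec:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:equiv}]
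Consider a feasible schedule. Just before request $h$ is read, $h-1$ requests have been read and at most $k-1$ of them are pending. So at least $h-k$ have been served. Therefore, if the request $j$ in slot $i$ is served when exactly $h$ requests have been read, then
\begin{equation}\label{eq:stamp}
j\le h\le\min\{N,\,i+k-1\}.
\end{equation}
In particular, the order is feasible. Its cost is at most the length of the schedule, by the triangle inequality.

Conversely, let $\pi$ be a feasible order. Choose integers $h_1\le\dots\le h_N$ with $\pi(i)\le h_i\le\min\{N,i+k-1\}$; the upper bounds themselves are one such choice. For $i=1,\dots,N$, read until $h_i$ requests have been read, and then walk straight to $x_{\pi(i)}$. By the end of iteration $i$, the requests $\pi(1),\dots,\pi(i)$ have all been served. So before any read in iteration $i$, at most $(h_i-1)-(i-1)\le k-1$ requests are pending. The schedule is thus feasible, and its length is the cost of $\pi$.
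\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
A \emph{placement} of a nonempty set $X\subseteq[N]$ assigns distinct slots in $[N]$ to the requests of $X$, such that $j\le i+k-1$ whenever request $j$ gets slot $i$. Its \emph{cost} is the sum of the distances between the requests in slots $i$ and $i+1$, over all $i$ for which both slots are used. If slot $1$ is used, we add the distance from $s$ to its request. The placements of $[N]$ are exactly the feasible orders, with their usual costs.

The \emph{signature} of a placement consists of $X$, the set $S$ of used slots, and the requests in the first and last slots of each maximal interval of $S$. A signature is \emph{admissible} if $X$ is the symmetric difference of at most $w$ rectangles and $S$ has at most $w$ maximal intervals. We can list all admissible signatures in time $N^{O(w)}$.

Two placements are \emph{compatible} if their request sets are disjoint and their slot sets are disjoint. Their union is then a placement. Each new pair of adjacent slots joins the last slot of an interval of one placement to the first slot of an interval of the other. Hence the two signatures determine whether the placements are compatible, the signature of their union, and the amount by which its cost exceeds the sum of their costs.

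The algorithm stores at most one placement for each admissible signature. It first stores all placements of single requests. It then processes the other admissible signatures in order of increasing $|X|$. For each one, it examines all compatible pairs of stored placements whose union has this signature, and it stores the cheapest such union, if there is one. It outputs the cheapest stored placement of $[N]$. The running time is $N^{O(w)}$.

Let $\pi$ be a feasible order, and let $X$ be $w$-decomposable for $\pi$. Write $\pi_X$ for the placement that $\pi$ induces on $X$; its signature is admissible. We claim that the table holds a placement with the signature of $\pi_X$ and no greater cost. This is clear if $|X|=1$. Otherwise, $X$ is the disjoint union of $w$-decomposable sets $X'$ and $X''$. By induction, the table holds placements with the signatures of $\pi_{X'}$ and $\pi_{X''}$ and no greater costs. By the discussion of compatibility above, their union has the signature of $\pi_X$ and costs no more than $\pi_X$. The algorithm examines this union, which proves the claim.

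Taking $X=[N]$ proves the theorem. An output always exists, because the order $\pi(i)=i$ is feasible and $w$-decomposable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Let $H\le\nu(\nu+1)$ be the number of requests pending initially. Note that $H+\alpha$ and $H+\beta$ are at most $(\nu+1)^2=a-1$. Each row of the tables gives a position of the server, the requests that it reads there, and a bound on the number of pending requests during that stay. The server walks straight from each position to the next.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
\multicolumn{3}{|c|}{Plain route}\\
\hline
At & Reads & Pending\\
\hline
$p$ & $A_1$ & $H$\\
$u$ & $U_1,V_1,U_2$ & $H+a$\\
$v$ & $V_2,T_u$ & $P+\alpha$\\
$p$ & $A_2,V_3,T_p$ & $P+\alpha+a$\\
$v$ & $A_3$ & $P+\alpha$\\
\hline
\end{tabular}
\qquad
\begin{tabular}{|c|c|c|}
\hline
\multicolumn{3}{|c|}{Marked route}\\
\hline
At & Reads & Pending\\
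\hline
$p$ & $A_1$ & $H$\\
$v$ & $U_1,V_1$ & $H+a$\\
$u$ & $U_2,V_2,T_u$ & $P+k-1-\theta$\\
$p$ & $A_2$ & $P+k-1-\theta$\\
$v$ & $V_3,T_p,A_3$ & $P+\beta$\\
\hline
\end{tabular}
\end{center}

Since $P\le H$ and $k-1=2a-1$, every bound in the left table is at most $k-1$. The same holds in the right table when $P\le\theta$. Both routes visit $u$, $p$, and $v$, so they serve all earlier requests at these points. The only new requests that are read after the last visit to their point are $T_u$ on the plain route and $T_p$ on the marked route.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delay}]
We extend the placements in the proof of Theorem~\ref{thm:dp}. A request $j$ in slot $i$ now also carries a \emph{stamp} $h$ that satisfies~\eqref{eq:stamp}, and it adds $\varphi_j(r_h)$ to the cost. Whenever slots $i$ and $i+1$ are both used, the stamp in slot $i$ must be at most the stamp in slot $i+1$.

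A signature now also records the stamps in the first and last slots of each maximal interval. Compatibility additionally requires the stamp condition at each new pair of adjacent slots, which can be checked from the signatures. There are still $N^{O(w)}$ admissible signatures, and the proof of Theorem~\ref{thm:dp} applies unchanged. It yields a stamped placement of $[N]$ that costs no more than any stamped placement of $[N]$ with a $w$-decomposable order.

Take an optimal schedule, with length $L$ and total penalty $\Pi$. Apply Theorem~\ref{thm:structure} to it. The new schedule has length at most $(1+\epsilon)L$, and by Lemma~\ref{lem:detour} its total penalty is at most $\Pi$. Stamp each request with the round in which the new schedule serves it. By~\eqref{eq:stamp}, this is a stamped placement. Its order is $w$-decomposable, and its cost is at most $(1+\epsilon)L+\Pi$.

So the algorithm finds a stamped placement of $[N]$ of at most this cost. Let its order be $\pi$ and its stamps be $h_1\le\dots\le h_N$. The construction in the proof of Lemma~\ref{lem:equiv} turns it into a feasible schedule whose length is the cost of $\pi$. This schedule serves $\pi(i)$ no later than round $h_i$. Since penalties are nondecreasing, its total cost is at most $(1+\epsilon)L+\Pi$.
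\end{proof}

\end{document}
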